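\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\eps{\varepsilon}
\newcommand\op{{\mathrm{op}}}
\newcommand{\s}[1]{_{(#1)}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
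\DeclareMathOperator{\Tr}{Tr}

\title{Flatness and expectations on coideal subalgebras\\ without an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cosemisimple Hopf algebra $H$ is faithfully flat over a right coideal subalgebra $A$, on either side, if and only if the Haar form is non-degenerate on $A$ and the relative Fourier transforms separate the points of $H/HA^+$. This contains Chirvasitu's theorem on coideal $*$-subalgebras of compact quantum groups. The second condition is often redundant, though not always.

We also prove that a weakly finite Hopf algebra with bijective antipode, cosemisimple or not, is flat over every amenable coideal subalgebra. In particular, PI Hopf algebras and Noetherian Hopf algebras of finite Gelfand--Kirillov dimension are flat over all coideal subalgebras and faithfully flat over all Hopf subalgebras. The proof rests on a dimension inequality for Hopf modules, obtained from the theory of non-commutative rank. Finally, a singular quantum sphere answers a question of Masuoka in the negative.
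\end{abstract}

\tableofcontents

\section*{Introduction}

If a Hopf algebra $H$ is thought of as the function algebra of a quantum group, then a right coideal subalgebra $A\subseteq H$ consists of the functions on a space where that group acts with a dense orbit. One would like to know when the orbit map is flat, and when it is faithfully flat. The latter property is what allows equivariant $A$-modules to be traded for comodules over the ``stabilizer'' $C=H/HA^+$ \cite{Tak79}.

For commutative $H$ flatness always holds \cite{MW}, and faithful flatness says that the orbit is the whole space. The action of $SL_2$ on the plane separates the two properties. For non-commutative $H$ even flatness can fail, as it does for a free monoid inside the group algebra of a free group.

Chirvasitu proved in \cite[Corollaries 3.4 and 3.5]{Chi18} that a CQG algebra is left and right faithfully flat over each of its coideal $*$-subalgebras. The involution is used there to turn certain endomorphism algebras into $C^*$-algebras. Our purpose is to find out what is true when neither $A$ nor $H$ has one.

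Let $H$ be cosemisimple, with Haar functional $h$, and call $A$ \emph{non-degenerate} if the form $(a,b)\mapsto h(ab)$ is non-degenerate on $A$. Such an $A$ has a canonical expectation $E:H\to A$. As in \cite{Chi14,Chi18}, every $y\in H$ then has a \emph{relative Fourier transform} $\cF y=\eps E(S(y)\,\cdot\,)$, which is a functional on $C$. The following statement collects Theorems \ref{th.four}, \ref{th.auto} and \ref{th.three}.

\begin{theoremA}
Let $A$ be a right coideal subalgebra of a cosemisimple Hopf algebra $H$ over any field. Then $H$ is left faithfully flat over $A$ if and only if it is right faithfully flat, if and only if $A$ is non-degenerate and the relative Fourier transforms separate the points of $C$. Moreover:
\begin{enumerate}
\item[(1)] Both conditions hold if $H$ is a CQG algebra and $A=A^*$.
\item[(2)] Non-degeneracy suffices if $S^2(A)=A$.
\item[(3)] Non-degeneracy suffices if $H$ is weakly finite and one of $A$, $H$ is left amenable.
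\item[(4)] In general non-degeneracy does not imply flatness, even for CQG algebras.
\end{enumerate}
\end{theoremA}

Case (1) is Chirvasitu's theorem. Case (2) includes his earlier theorem on Hopf subalgebras \cite{Chi14}, and it applies to all coideal subalgebras of a CQG algebra of Kac type. In (3), weak finiteness means that one-sided inverses of square matrices are two-sided, and amenability is the linear F\o lner condition (see \S\ref{subse.amen}). This case comes from our second main result, which needs no cosemisimplicity (Theorem \ref{th.flat} and Corollary \ref{cor.growth}).

\begin{theoremB}
A weakly finite Hopf algebra $H$ with bijective antipode is left flat over every left amenable right coideal subalgebra. If $H$ is itself left amenable, it is left flat over no other right coideal subalgebra.

Every PI Hopf algebra, and every Noetherian Hopf algebra of finite Gelfand--Kirillov dimension, is left and right flat over all of its right coideal subalgebras and faithfully flat over all of its Hopf subalgebras.
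\end{theoremB}

The closest earlier results assume that $A$ is finite-dimensional, commutative or PI. Besides \cite{MW}, there are Skryabin's theorems for finite-dimensional coideal subalgebras \cite{Sk07} and commutative Hopf subalgebras \cite{Sk25b} of weakly finite Hopf algebras, and for PI coideal subalgebras of residually finite-dimensional Hopf algebras with an Artinian quotient ring \cite{Sk21b}. Huang, Tang, Wang and Zhang recently settled the case of Noetherian PI Hopf algebras \cite[Corollary 3.3]{HTWZ}. For bijective antipodes, Theorem B contains the flatness assertions of all of these. Weak finiteness cannot be dropped from it, even for finite-dimensional $A$ \cite[Theorem 0.1]{Sk25b}. It does not contain Skryabin's results \cite[Theorem 4.5]{Sk21a} and \cite[Theorem 9.3]{Sk26}, which make no growth assumption but require $H$ to be residually finite-dimensional with an Artinian quotient ring.

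Two further results concern what comes along with faithful flatness. In the CQG setting, \cite[Theorem 4.2]{Chi18} shows that $E$ is positive exactly when $S^2(A)=A$. We show that otherwise $E$ is not even bounded in the universal $C^*$-norm (Theorem \ref{th.bdd}). Secondly, Masuoka asked whether faithful flatness forces every non-zero equivariant $A$-module to be a projective generator \cite[Question 1.9]{Mas}. The question and its two-sided variant are left open in \cite{Sk25a}. Theorem \ref{th.two} answers both negatively.

Section \ref{se.prel} fixes conventions and states the results we quote. Section \ref{se.ineq} proves a dimension inequality for Hopf modules, and Section \ref{se.flat} deduces Theorem B from it. Section \ref{se.exp} treats cosemisimple Hopf algebras. The two counterexamples come from a single construction, given in Section \ref{se.sph}.

\section{Preliminaries}\label{se.prel}

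We work over a field $k$, which is $\bC$ whenever CQG algebras are involved; for those see \cite{DK} and \cite[Chapter 11]{KS}. Except in Corollary \ref{cor.growth}, $H$ is a Hopf algebra with bijective antipode $S$. Comultiplications are written $x\mapsto x\s1\otimes x\s2$. Comodules are right comodules, with coaction $v\mapsto v\s0\otimes v\s1$. For subspaces $X$ and $Y$, the symbol $XY$ denotes the span of the products.

\subsection{Equivariant modules}\label{subse.equiv}

Let $A\subseteq H$ be a right coideal subalgebra, that is, a unital subalgebra with $\Delta(A)\subseteq A\otimes H$. Put $A^+=A\cap\ker\eps$, let $\pi:H\to C=H/HA^+$ be the quotient left module coalgebra, and set
\[
{}^CH=\{x\in H\mid \pi(x\s1)\otimes x\s2=\pi(1)\otimes x\}\supseteq A.
\]
Since $A^\op$ is a right coideal subalgebra of $H^\op$, each statement below has a mirror image in which left and right modules are exchanged. We will twice use the standard identity
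\begin{equation}\label{eq:kop}
S^{-1}(a)-\eps(a)1=S^{-1}(a\s2)\bigl(\eps(a\s1)1-a\s1\bigr)\in HA^+,\qquad a\in A.
\end{equation}

The category $\cM_A^H$ consists of the right $A$-modules in $\cM^H$. The subobjects of $A$ are its \emph{costable} right ideals. For a comodule $V$ and $M\in\cM_A^H$, we give $V\otimes M$ the diagonal coaction and the action on the second factor.

By the fundamental theorem on Hopf modules \cite[Theorem 4.1.1]{Swe}, the functor $M\mapsto M/MH^+$ is an equivalence from $\cM_H^H$ to vector spaces, and $M$ is a free $H$-module of rank $\rk M=\dim M/MH^+$. Applying this to $H$ and $H^\op$ gives
\begin{equation}\label{eq:gen}
YH=H=HY\quad\text{for every non-zero right coideal }Y\subseteq H.
\end{equation}
It also gives a natural isomorphism $M\otimes_AH\cong\omega(M)\otimes H$ for $M\in\cM^H_A$, where
\[
\omega:\cM_A^H\to\cM^C,\qquad \omega(M)=M/MA^+.
\]
The next lemma is known (cf.\ \cite[Theorem 2.1]{MW}); we include the short proof.

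\begin{lemma}\label{le.mw}
$H$ is left flat over $A$ if and only if $\omega$ is exact. It is left faithfully flat if and only if, in addition, $A$ is a simple object of $\cM_A^H$.
\end{lemma}
\begin{proof}
Flatness makes $\omega$ exact, by the isomorphism above. For a right $A$-module $N$, make $N\otimes H$ an object of $\cM_A^H$ using $\id\otimes\Delta$ and the action $(n\otimes x)a=na\s1\otimes xa\s2$. The formulas $n\otimes x\mapsto n\otimes S^{\pm1}(x)$ induce mutually inverse natural maps
\begin{equation}\label{eq:NH}
\omega(N\otimes H)\cong N\otimes_AH.
\end{equation}
Hence exactness of $\omega$ implies flatness.

If $I\ne0$ is a costable right ideal, then $(A/I)\otimes_AH=0$ by \eqref{eq:gen}, so faithful flatness forces $I=A$. Conversely, let $A$ be simple and $\omega$ exact. A non-zero $M\in\cM_A^H$ contains a finite-dimensional comodule $V\ne0$. For the appropriate dual $V'$, coevaluation gives a non-zero coinvariant element of $V'\otimes M$, and hence an embedding $A\to V'\otimes M$. Thus $V'\otimes\omega(M)\neq0$, and \eqref{eq:NH} gives faithfulness.
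\end{proof}

\begin{theorem}[{\cite[Theorems 1 and 2]{Tak79}}]\label{th.tak}
\leavevmode
\begin{enumerate}
\item[(1)] If $H$ is left faithfully flat over $A$, then $A={}^CH$ and $\omega$ is an equivalence.
\item[(2)] If $A={}^CH$ and $H$ is a faithfully coflat right $C$-comodule, that is, an injective cogenerator of $\cM^C$, then $H$ is right faithfully flat over $A$.
\end{enumerate}
\end{theorem}

\subsection{Weak finiteness and amenability}\label{subse.amen}

An algebra is \emph{weakly finite} if every surjective endomorphism of a finitely generated free module is injective. The condition is left-right symmetric, and passes to subalgebras and directed unions. It holds for Noetherian algebras, PI algebras and residually finite-dimensional algebras. It also holds for CQG algebras of Kac type, since they embed in finite von Neumann algebras.

\begin{definition}\label{def.amen}
An algebra $A$ is \emph{left amenable} if for every finite-dimensional $X\subseteq A$ and every $\delta>0$ there is a finite-dimensional $0\ne Y\subseteq A$ with $\dim XY\le(1+\delta)\dim Y$.
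\end{definition}

For conditions of this type see \cite{Ele}, and \cite{Bar} in the context of Hopf algebras. We say that $A$ has \emph{locally subexponential growth} if $(\dim X^n)^{1/n}\to1$ for every finite-dimensional $X\ni1$. Taking $Y=X^n$ shows that all subalgebras of $A$ and of $A^\op$ are then left amenable. Algebras of finite Gelfand--Kirillov dimension have this property. So do PI algebras, since their finitely generated subalgebras have finite Gelfand--Kirillov dimension \cite{Ber}.

\subsection{Non-commutative rank}

Let $U$ and $W$ be finite-dimensional vector spaces and $\cB\subseteq\Hom(U,W)$ a subspace. Its \emph{deficiency} is
\[
c(\cB)=\max_{U'\subseteq U}\ (\dim U'-\dim\cB U').
\]
An $\ell\times\ell$ matrix over $\cB$ is a map $U^\ell\to W^\ell$, whose kernel has dimension at least $c(\cB)\ell$. We need the fact that this bound is attained. It goes back to Fortin and Reutenauer \cite{FR}; in the form below it is contained in the main theorem of \cite{IQS}.

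\begin{theorem}\label{th.nc}
There are $\ell\ge1$ and $\xi\in M_\ell(\cB)$ with $\dim\ker\xi=c(\cB)\ell$.
\end{theorem}

\begin{remark}
In \cite{IQS} the matrices are square and the field is sufficiently large. The first restriction is removed by padding with zeros. For finite $k$, note that the subspaces attaining $c(\cB)$ are closed under intersection. The smallest one over $\overline k$ is therefore defined over $k$, and extending scalars does not change the deficiency. So a suitable $\xi$ exists over an extension of some finite degree $e$, and restricting scalars turns it into a suitable element of $M_{\ell e}(\cB)$.
\end{remark}

\section{A dimension inequality for Hopf modules}\label{se.ineq}

In this section $H$ is weakly finite. The main result says that a generating subcomodule of a Hopf module expands subspaces of $H$ at least as much as a basis would.

\begin{theorem}\label{th.ineq}
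Let $M\in\cM_H^H$, and let $X\subseteq M$ be a finite-dimensional subcomodule with $XH=M$. Then
\[
\dim XY\ge\rk M\cdot\dim Y
\]
for every finite-dimensional subspace $Y\subseteq H$.
\end{theorem}

\begin{remark}
The device of twisting a matrix by the coaction and then invoking weak finiteness is Skryabin's \cite{Sk07}. Zhao and Zhou \cite[Theorem 3.2]{ZZ} use a similar twist to bound $\dim aY$ from below for right coideals $Y$, with a constant depending on $a$ and on the Goldie dimension of $H$. We need the exact constant, and Theorem \ref{th.nc} supplies it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th.ineq}]
Put $m=\rk M\le\dim X$. Choose a finite-dimensional right coideal $U\supseteq Y$, and let $W=XU$, a subcomodule of $M$. If the inequality fails, then
\[
c=\max_{Z\subseteq U}\ (m\dim Z-\dim XZ)>0.
\]
Fix a subspace $Z$ attaining the maximum.

{\bf (a): A matrix with the smallest possible kernel.} Let $\cB\subseteq\Hom(U^m,W)$ consist of the maps $(y_i)\mapsto\sum_ix_iy_i$ with $x_i\in X$. If $Z'$ is the sum of the coordinate projections of a subspace $U'\subseteq U^m$, then $U'\subseteq(Z')^m$ and $\cB U'=XZ'$. Hence $c(\cB)=c$. Theorem \ref{th.nc} provides an $\ell\times m\ell$ matrix $\xi$ with entries in $X$ such that
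\[
\xi:P=U^{m\ell}\longrightarrow R=W^\ell
\]
has a kernel of dimension $c\ell$. It maps $P'=Z^{m\ell}$ into $R'=(XZ)^\ell$, and $\dim P'-\dim R'=c\ell$. Therefore
\begin{equation}\label{eq:onto}
\xi(P')=R'.
\end{equation}
If $P=P'\oplus P''$ as vector spaces, the rank of $\xi$ is $r=\dim R'+\dim P''$.

{\bf (b): $Z$ contains a non-zero right coideal.} Applying the coaction to the entries of $\xi$ gives $\xi\s0\otimes\xi\s1\in M_{\ell\times m\ell}(X)\otimes H$. Define a map of free right $H$-modules
\[
\widetilde\xi:P\otimes H\to R\otimes H,\qquad p\otimes x\mapsto\xi\s0p\otimes\xi\s1x.
\]
Since the entries of $\xi\s0$ lie in $X$, it maps $P'\otimes H$ into $R'\otimes H$.

For any comodule $V$, the map $\gamma(v\otimes x)=v\s0\otimes v\s1x$ is an $H$-linear automorphism of $V\otimes H$. The Hopf module axiom for $M$ gives
\begin{equation}\label{eq:twist}
\widetilde\xi\circ\gamma=\gamma\circ(\xi\otimes\id).
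\end{equation}
So $\im\widetilde\xi$ is a direct summand of $R\otimes H$, free of rank $r$. It is contained in the image of
\[
\beta:(R'\otimes H)\oplus(P''\otimes H)\to R\otimes H,\qquad (w,z)\mapsto w+\widetilde\xi(z).
\]
Composing $\beta$ with a projection onto $\im\widetilde\xi$ gives a surjection between two free modules of rank $r$. By weak finiteness, $\beta$ is injective.

If $z'\in P'\otimes H$, $z''\in P''\otimes H$ and $\widetilde\xi(z'+z'')=0$, then $\beta(\widetilde\xi(z'),z'')=0$, so $z''=0$. Thus $\ker\widetilde\xi\subseteq P'\otimes H$. Since $c>0$ we can pick $0\ne p\in P$ with $\xi p=0$, and \eqref{eq:twist} shows that $\gamma(p\otimes1)\in P'\otimes H$. A non-zero entry $y$ of $p$ therefore satisfies $\Delta(y)\in Z\otimes H$. This says that $Z$ contains the right coideal generated by $y$.

{\bf (c): The contradiction.} By (b) and \eqref{eq:gen} we have $ZH=H$. Now let the matrix $\xi$ act as an $H$-linear map $H^{m\ell}\to M^\ell$. By \eqref{eq:onto} its image contains $(XZH)^\ell=M^\ell$. It is thus a surjection between free modules of rank $m\ell$ which kills $p$, contrary to weak finiteness.
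\end{proof}

\begin{corollary}\label{cor.ineq}
Let $V$ be a finite-dimensional comodule and $N\subseteq V\otimes H$ a Hopf submodule. For every finite-dimensional $Y\subseteq H$,
\[
\dim\bigl(N\cap(V\otimes Y)\bigr)\le\rk N\cdot\dim Y.
\]
\end{corollary}
\begin{proof}
Apply the theorem to $M=(V\otimes H)/N$, of rank $\dim V-\rk N$, with $X$ the image of $V\otimes1$. Then $XY$ is the image of $V\otimes Y$.
\end{proof}

\section{Flatness over amenable coideal subalgebras}\label{se.flat}

We now apply Corollary \ref{cor.ineq} to F\o lner subspaces of $A$.

\begin{theorem}\label{th.flat}
Let $A$ be a right coideal subalgebra of a weakly finite Hopf algebra $H$.
\begin{enumerate}
\item[(1)] If $A$ is left amenable, then $H$ is left flat over $A$. It is then left faithfully flat if and only if $0$ and $A$ are the only costable right ideals of $A$.
\item[(2)] If $H$ is left amenable and left flat over $A$, then $A$ is left amenable.
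\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (1)} Let $V$ and $W$ be finite-dimensional comodules and $f:V\otimes A\to W\otimes A$ a morphism in $\cM_A^H$, with kernel $K$. Tensoring with $H$ extends $f$ to a morphism $f_H:V\otimes H\to W\otimes H$ of Hopf modules, and $KH$ is a Hopf submodule of $\ker f_H$. We claim that
\begin{equation}\label{eq:KH}
KH=\ker f_H.
\end{equation}
Put $s=\rk KH$ and $r=\rk\im f_H$. Choose a finite-dimensional $X\subseteq A$ with $f(V\otimes1)\subseteq W\otimes X$. Given $\delta>0$, take $Y\subseteq A$ as in Definition \ref{def.amen}. The restriction of $f$ to $V\otimes Y$ has its kernel in $KH\cap(V\otimes Y)$ and its image in $\im f_H\cap(W\otimes XY)$. Using Corollary \ref{cor.ineq} for both,
\[
\dim V\cdot\dim Y\le s\dim Y+r\dim XY\le\bigl(s+r(1+\delta)\bigr)\dim Y.
\]
Letting $\delta\to0$ gives $s\ge\dim V-r=\rk\ker f_H$, which proves \eqref{eq:KH}.

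Since $(\im f)\otimes_AH=(V\otimes H)/KH$, equation \eqref{eq:KH} says that $(\im f)\otimes_AH\to W\otimes H$ is injective. In other words, $\Tor_1^A(\coker f,H)=0$.

Every object of $\cM_A^H$ is the directed union of the subobjects generated by its finite-dimensional subcomodules. Apply this first to the kernel of an epimorphism $W\otimes A\to M$. It exhibits $M$ as a filtered colimit of cokernels as above, so $\Tor_1^A(M,H)=0$. A second application extends the vanishing to all $M\in\cM_A^H$. Hence $\omega$ is exact, and Lemma \ref{le.mw} gives both assertions.

{\bf (2)} This is a case of Lemma \ref{le.amen} below.
\end{proof}

\begin{lemma}\label{le.amen}
Let $A$ be a subalgebra of a left amenable algebra $H$. If $H$ is left flat over $A$, or if the left $A$-linear maps $H\to A$ separate points, then $A$ is left amenable.
\end{lemma}
\begin{proof}
Otherwise there are a finite-dimensional $X\subseteq A$ and $\delta>0$ with $\dim XY\ge(1+\delta)\dim Y$ for all finite-dimensional $Y\subseteq A$. Filtering by coordinates extends this inequality to all finite-dimensional $Y\subseteq A^n$.

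Let $F\subseteq H$ be finite-dimensional. There is a $k$-linear injection $g:F\to A^n$ such that every relation $\sum x_iy_i=0$ with $x_i\in X$ and $y_i\in F$ implies $\sum x_ig(y_i)=0$. In the second case, restrict a suitable $A$-linear map $H\to A^n$. In the first, these relations define a finitely presented quotient of $A\otimes F$, whose map to the flat module $H$ factors through some $A^n$. In both cases
\[
\dim XF\ge\dim Xg(F)\ge(1+\delta)\dim F,
\]
so $H$ is not left amenable.
\end{proof}

\begin{corollary}\label{cor.growth}
Let $H$ be a weakly finite Hopf algebra of locally subexponential growth, with no assumption on its antipode; for instance, a PI Hopf algebra, or a Noetherian one of finite Gelfand--Kirillov dimension. Then $S$ is bijective, and $H$ is left and right flat over every right coideal subalgebra and left and right faithfully flat over every Hopf subalgebra.
\end{corollary}
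\begin{proof}
Suppose first that $S$ is bijective. Flatness is Theorem \ref{th.flat} for $H$ and $H^\op$. A Hopf subalgebra $A$ is simple in $\cM_A^H$ by the fundamental theorem for $A$. So $H$ is left faithfully flat over it, and $A={}^CH$. By \eqref{eq:kop}, $\pi$ agrees with $\eps(\cdot)\pi(1)$ on the subcoalgebra $S^{-1}(A)$, whence $S^{-1}(A)\subseteq{}^CH=A$. Thus $S(A)=A$, and applying $S$ gives right faithful flatness.

In general, the antipode of a weakly finite Hopf algebra is injective \cite[Theorem A]{Sk06}. So $H$ is a Hopf subalgebra of Schauenburg's \cite{Sch} Hopf algebra
\[
\widehat H=\varinjlim\bigl(H\xrightarrow{S^2}H\xrightarrow{S^2}\cdots\bigr),
\]
whose antipode is bijective. Being a directed union of copies of $H$, the algebra $\widehat H$ is weakly finite and of locally subexponential growth. The first paragraph, applied to $H\subseteq\widehat H$, gives $S(H)=H$.
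\end{proof}

For Noetherian $H$, bijectivity of the antipode was recently proved without any growth assumption by Sciandra \cite{Sci}.

\section{Expectations and the Fourier criterion}\label{se.exp}

From now on $H$ is cosemisimple. Thus there is a unital functional $h$ with $h(x\s1)x\s2=h(x)1=x\s1h(x\s2)$, and consequently
\begin{equation}\label{eq:inv}
h(x\s1y)\,x\s2=h(xy\s1)\,S(y\s2),\qquad x,y\in H.
\end{equation}
Write $H=\bigoplus_\alpha H_\alpha$ as a sum of simple subcoalgebras. Each is preserved by $S^2$ \cite{Lar}, so $H_{\bar\alpha}=S(H_\alpha)$ defines an involution of the index set. By \eqref{eq:inv}, $h(H_\alpha H_\beta)=0$ unless $\beta=\bar\alpha$. The same identity shows that for a right coideal $Y$ the spaces
\[
{}^\perp Y=\{x\in H\mid h(xY)=0\},\qquad Y^\perp=\{x\in H\mid h(Yx)=0\}
\]
are right coideals.

\begin{lemma}\label{le.nd}
For a right coideal subalgebra $A$ the following are equivalent:
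\begin{enumerate}
\item[(i)] $A\cap{}^\perp A=0$;
\item[(ii)] $A\cap A^\perp=0$;
\item[(iii)] $A$ is simple in $\cM_A^H$;
\item[(iv)] the inclusion $A\to H$ has a retraction $E$ in $\cM_A^H$.
\end{enumerate}
The retraction is then unique, $hE=h$ and $\ker E={}^\perp A$.
\end{lemma}
\begin{proof}
If $I$ is a proper costable right ideal and $x\in I$, then $h(x)1=x\s1h(x\s2)\in I$, so $h(I)=0$. Hence $A\cap{}^\perp A$ is the largest proper costable right ideal, and (i) is equivalent to (iii).

We have $A=\bigoplus A_\alpha$, where $A_\alpha=A\cap H_\alpha$ is finite-dimensional. Either of (i) and (ii) gives $\dim A_\alpha\le\dim A_{\bar\alpha}$ for all $\alpha$, hence equality. So each of them says that all the pairings between $A_\alpha$ and $A_{\bar\alpha}$ are perfect. In that case $H=A\oplus{}^\perp A$ in $\cM_A^H$, which is (iv). Taking $A=H$ shows that the Haar form is non-degenerate on $H$.

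Given (iv), colinearity yields $h(E(x))1=E(x\s1)h(x\s2)=h(x)1$. Therefore $h(xa)=h(E(x)a)$ for $x\in H$ and $a\in A$. This implies (ii), and then identifies $\ker E$ with ${}^\perp A$.
\end{proof}

We call $A$ \emph{non-degenerate} if these conditions hold. By (i) and (ii), $A^\op\subseteq H^\op$ is then non-degenerate too. The functional $\varphi=\eps E$ satisfies
\begin{equation}\label{eq:phi}
E(x)=\varphi(x\s1)x\s2,\qquad \varphi(xa)=\varphi(x)\eps(a),\qquad x\in H,\ a\in A.
\end{equation}
So the definition of \cite[Definition 4.4]{Chi18} makes sense in the present generality.

\begin{definition}
For non-degenerate $A$, the \emph{relative Fourier transform} of $y\in H$ is the functional $\cF y$ on $C$ given by $\pi(x)\mapsto\varphi(S(y)x)$.
\end{definition}

\begin{theorem}\label{th.four}
For a right coideal subalgebra $A$ of a cosemisimple Hopf algebra $H$ the following are equivalent:
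\begin{enumerate}
\item[(1)] $H$ is left faithfully flat over $A$;
\item[(2)] $H$ is right faithfully flat over $A$;
\item[(3)] $A$ is non-degenerate and the functionals $\cF y$, $y\in H$, separate the points of $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose $A$ is non-degenerate. For $y\in H$, the element $y\s1\otimes S(y\s2)$ of $H\otimes H$ is coinvariant. Hence
\[
g_y:H\to H\otimes A,\qquad x\mapsto y\s1\otimes E(S(y\s2)x)
\]
is a morphism in $\cM_A^H$. Applying $\omega$ gives the $C$-colinear map
\[
\omega(g_y):C\to H,\qquad z\mapsto y\s1\,(\cF y\s2)(z).
\]
Since $\eps\circ\omega(g_y)=\cF y$, the maps $\omega(g_y)$ and the functionals $\cF y$ have the same common kernel.

{\bf (1) $\Rightarrow$ (3).} $A$ is non-degenerate by Lemmas \ref{le.mw} and \ref{le.nd}. The family $(g_y)$ is jointly monic, because $(\eps\otimes h)g_y(x)=h(S(y)x)$. By Theorem \ref{th.tak} the functor $\omega$ is an equivalence, so the family $(\omega(g_y))$ is jointly monic as well.

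{\bf (3) $\Rightarrow$ (2).} We check the hypotheses of Theorem \ref{th.tak}(2). As $\varphi$ factors through $\pi$, \eqref{eq:phi} shows that $E$ fixes ${}^CH$ pointwise. So $A={}^CH$.

The map $\omega(E)$ splits the inclusion $k\pi(1)\to C$ in $\cM^C$. Hence $H=H\otimes k\pi(1)$ is a direct summand of $H\otimes C$, the latter having the coaction $x\otimes z\mapsto x\s1\otimes z\s1\otimes x\s2z\s2$. The bijection $x\otimes z\mapsto x\s1\otimes x\s2z$ identifies this comodule with a cofree one, so $H$ is injective in $\cM^C$.

Finally, every simple $C$-comodule embeds in $C$, and then in $H$ by means of some $\omega(g_y)$. Being injective, $H$ is therefore a cogenerator.

{\bf (2) $\Rightarrow$ (1).} Apply the implication (1) $\Rightarrow$ (2) to $A^\op\subseteq H^\op$.
\end{proof}

The separation condition can often be omitted.

\begin{theorem}\label{th.auto}
The conditions of Theorem \ref{th.four} hold in each of the following cases:
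\begin{enumerate}
\item[(1)] $H$ is a CQG algebra and $A=A^*$;
\item[(2)] $A$ is non-degenerate and $S^2(A)=A$;
\item[(3)] $A$ is non-degenerate, $H$ is weakly finite, and one of $A$, $H$ is left amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (1)} This is the theorem of \cite{Chi18}; here is how it follows from the criterion. $A$ is non-degenerate because $h(aa^*)>0$ for $a\neq0$. Since $S(xa)^*=S(x)^*S^{-1}(a^*)$, equation \eqref{eq:kop} shows that $HA^+$ is stable under $x\mapsto S(x)^*$. As in the proof of \cite[Theorem 3.2]{Chi18}, the dual of each $\pi(H_\alpha)$ is then a $*$-subalgebra of the $C^*$-algebra dual to $H_\alpha$. Hence $C$ is cosemisimple.

The common kernel $N\subseteq C$ of the $\cF y$ is a subcomodule and a left $H$-submodule, and $\pi(1)\notin N$. By cosemisimplicity there is a $C$-colinear surjection $H\to N$. Like any colinear map into $C$, it has the form $x\mapsto\lambda(x\s1)\pi(x\s2)$ for a functional $\lambda$. So $N=\pi(Y)$ for the right coideal $Y=\{\lambda(x\s1)x\s2\mid x\in H\}$. If $N\ne0$, then $N\supseteq\pi(HY)=C$ by \eqref{eq:gen}, which is impossible.

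{\bf (2)} This is part of Proposition \ref{pr.bim} below.

{\bf (3)} If $A$ is left amenable, use Theorem \ref{th.flat} and Lemma \ref{le.nd}. Suppose $H$ is left amenable. Lemma \ref{le.nd} for $H^\op$ gives a left $A$-linear map $E':H\to A$ with $hE'=h$. The maps $x\mapsto E'(xy)$, $y\in H$, separate the points of $H$, so $A$ is left amenable by Lemma \ref{le.amen}.
\end{proof}

\begin{proposition}\label{pr.bim}
Let $A$ be non-degenerate. Then $E$ is an $A$-bimodule map if and only if $S^2(A)=A$. In that case $H$ is faithfully flat over $A$ and $C$ is cosemisimple.
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be right coideals. Then $h(XY)\neq0$ if and only if $1\in XY$. By cosemisimplicity, this happens if and only if $\eps\otimes\eps$ is non-zero on some coinvariant element of $X\otimes Y$. A tensor $\sum x\otimes y$ is coinvariant precisely when
\[
\sum x\s1\otimes y\otimes x\s2=\sum x\otimes y\s1\otimes S(y\s2).
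\]
Applying $S$ to the last leg shows that this is equivalent to coinvariance of $\sum S^2(y)\otimes x$. So $h(XY)=0$ if and only if $h(S^2(Y)X)=0$, and in particular
\[
\ker E={}^\perp A=S^2(A)^\perp.
\]
If $S^2(A)=A$ this is a left $A$-module, and $E$ is left $A$-linear. Conversely, if $E$ is left $A$-linear then $h(A\ker E)=0$, so $A\subseteq{}^\perp(S^2(A)^\perp)=S^2(A)$. Comparing dimensions in each $H_\alpha$ gives equality.

That a bimodule expectation implies faithful flatness is known \cite{Chi14,Bic23}; in our situation it can be seen directly. The maps $m\otimes x\mapsto mE(x)$ are natural retractions of $M\to M\otimes_AH$ in $\cM_A^H$. An epimorphism $M\to N$ acquires a section after tensoring with $H$, since $\cM_H^H$ is semisimple. The composite
\[
N\to N\otimes_AH\to M\otimes_AH\to M
\]
is then a section of the original map. Thus every short exact sequence in $\cM_A^H$ splits. Lemma \ref{le.mw} gives left faithful flatness, and $\cM^C\simeq\cM_A^H$ is semisimple.
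\end{proof}

We end the section by returning to the analytic setting of \cite{Chi18}.

\begin{theorem}\label{th.bdd}
Let $A$ be a right coideal $*$-subalgebra of a CQG algebra $H$, and give $H$ its universal $C^*$-norm. Then $E$ is bounded if and only if $\varphi$ is bounded, if and only if $S^2(A)=A$.
\end{theorem}
\begin{proof}
By \cite[Theorem 4.2 and Lemma 4.3]{Chi18}, $S^2(A)=A$ if and only if $\varphi$ is positive. If $\varphi$ is positive, then $E=(\varphi\otimes\id)\Delta$ is bounded; if $E$ is bounded, so is $\varphi=\eps E$. It remains to show that a bounded $\varphi$ is positive. We use the usual construction of idempotent states by averaging, and the coideals attached to them (cf.\ \cite{FS}).

Write $\varphi(x)=\langle\zeta\mid x\eta\rangle$ in a $*$-representation of $H$. We may assume that $\zeta$ is cyclic and $\|\eta\|=1$. By \eqref{eq:phi}, $a\eta=\eps(a)\eta$ for $a\in A$. So the vector state $\psi$ of $\eta$ restricts to $\eps$ on $A$, as do all of its convolution powers. Let $\mu$ be a weak$^*$ cluster point of their Ces\`aro means. This is a state with
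\[
\mu*\psi=\mu=\mu*\mu,\qquad \mu|_A=\eps.
\]
The idempotent map $E_\mu=(\mu\otimes\id)\Delta$ preserves $h$, and its range $B$ is a right coideal containing $A$.

For $b\in B$ we have $\psi(b)=(\mu*\psi)(b)=\mu(b)=\eps(b)$. By the Cauchy--Schwarz inequality for $\mu$, the element $E_\mu(b^*b)-b^*b$ is a sum of terms $x^*x$. It is annihilated by the faithful state $h$, so it vanishes, and $b^*b\in B$. If $\eps(b)=0$, it follows that $\|b\eta\|^2=\psi(b^*b)=0$, and hence $\varphi(b)=0$. Thus $\varphi|_B=\eps$. By \eqref{eq:phi}, $E$ fixes $B$ pointwise, so $B=A$.

Cauchy--Schwarz also gives $\mu(HA^+)=0$, so $E_\mu$ is right $A$-linear. The uniqueness in Lemma \ref{le.nd} now yields $E=E_\mu$, and $\varphi=\mu$ is positive.
\end{proof}

\section{Two singular quantum spheres}\label{se.sph}

Let $H$ be a CQG algebra and $V$ a simple comodule, with coaction $e_j\mapsto\sum_ie_i\otimes u_{ij}$. The elements $T_{ij}=e^i\otimes e_j$ of $V^*\otimes V$ transform by $T_{ij}\mapsto\sum T_{lm}\otimes S(u_{il})u_{mj}$. The coinvariants of $V^*\otimes V$ are spanned by $\Tr(QT)$, where $Q$ is the invertible scalar matrix, unique up to a factor, with $S^2(u)=Q^{-1}uQ$. Define the comodule algebra
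\[
B(V)=\bC\langle T_{ij}\rangle\big/\bigl(T^2=0,\ \Tr(QT)=1\bigr).
\]
Rescaling $Q$ only rescales the generators. The matrix $T$ gives an endomorphism
\[
f:V\otimes B(V)\to V\otimes B(V),\qquad e_j\otimes x\mapsto\sum_ie_i\otimes T_{ij}x
\]
in $\cM^H_{B(V)}$, with $f^2=0$.

The entries of $T^2$ are obtained by inserting the coevaluation $\bC\to V\otimes V^*$ in the middle of $V^*\otimes V$, and $f$ is induced by the same coevaluation. So a monoidal equivalence of comodule categories taking $V$ to $V'$ takes the pair $(B(V),f)$ to the corresponding pair $(B(V'),f')$, up to isomorphism and a rescaling of $f'$.

Suppose $Q$ is not a multiple of the identity. Choose a vector $v$ which is not an eigenvector of $Q$, and a covector $\lambda$ with $\lambda(v)=0$ and $\lambda(Qv)=1$. The matrix $t=v\lambda$ satisfies $t^2=0$ and $\Tr(Qt)=1$. It defines a character of $B(V)$, and hence a map of comodule algebras
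\begin{equation}\label{eq:emb}
B(V)\to H,\qquad T\mapsto u^{-1}tu.
\end{equation}
When this map is injective, it identifies $B(V)$ with a right coideal subalgebra for which $\omega(f)=t$.

For $SU_q(2)$ one obtains a Podle\'s sphere \cite{Pod} whose parameter lies outside the $C^*$-range. It is a generalized Weyl algebra whose defining polynomial has a double root, a well-known source of infinite global dimension \cite{Bav,Hod}.

\begin{theorem}\label{th.two}
Let $H=\cO(SU_q(2))$, with $q$ real and $0<|q|<1$, and let $V$ be the fundamental comodule. Then \eqref{eq:emb} is injective, $H$ is left and right faithfully flat over its image $A$, and $\ker f=\im f$. The object $\coker f$ of $\cM_A^H$ is not projective as an $A$-module.
\end{theorem}
\begin{proof}
In a weight basis we may take $Q=\mathrm{diag}(p,1)$, where $p=q^{\pm2}$. Put $\theta(z)=pz-1$. The trace relation says that $T=\left(\begin{smallmatrix}a&b\\c&-\theta(a)\end{smallmatrix}\right)$, and $T^2=0$ becomes
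\begin{equation}\label{eq:gwa}
ab=b\,\theta(a),\qquad ca=\theta(a)\,c,\qquad bc=-a^2,\qquad cb=-\theta(a)^2.
\end{equation}

{\bf (a): The comodule structure.} By \eqref{eq:gwa}, the words of length at most $n$ span the same space $B_n$ as the $(n+1)^2$ monomials $a^ib^j$ and $a^ic^j$ with $i+j\le n$.

The elements $b$ and $c$ are the extreme weight vectors of the spin $1$ summand of $V^*\otimes V$. This summand survives in $H$: otherwise $u^{-1}tu=t$, and $t$ would be a non-zero nilpotent endomorphism of the simple comodule $V$. Since $H$ is a domain, $b^j$ and $c^j$ survive too, and they are extreme weight vectors of spin $j$. The image of $B_n$ thus contains the spins $0,1,\dots,n$, whose dimensions add up to $(n+1)^2$.

It follows that \eqref{eq:emb} is injective and that the monomials above form a basis of $A$. Moreover, $A$ is the sum of one copy of each integer spin $j$, and that copy contains both $b^j$ and $c^j$.

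{\bf (b): Faithful flatness.} By (a), a non-zero costable right ideal contains $b^j$ and $c^j$ for some $j$. It then contains
\[
b^jc^j=(-1)^j\prod_{i=0}^{j-1}\theta^{-i}(a)^2\qquad\text{and}\qquad c^jb^j=(-1)^j\prod_{i=1}^{j}\theta^i(a)^2,
\]
where $\theta^i$ denotes the $i$-th iterate. These polynomials in $a$ are coprime, because $0$ is not a periodic point of $\theta$. So the ideal contains $1$, and $A$ is non-degenerate by Lemma \ref{le.nd}.

As $H$ is Noetherian and $A$ has quadratic growth, Theorem \ref{th.auto}(3) gives faithful flatness on both sides. In particular $\omega$ is an equivalence. A non-zero $2\times2$ matrix $t$ with $t^2=0$ has $\ker t=\im t$, so $\ker f=\im f$.

{\bf (c): Failure of projectivity.} If $\coker f$ were projective, then $\im f$ would be a direct summand of $A^2$, and there would be $P\in M_2(A)$ with $TPT=T$. The upper left entry of this equation is
\[
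a=aP_{11}a+aP_{12}c+bP_{21}a+bP_{22}c.
\]
Grade $A$ by giving $a$, $b$, $c$ the degrees $0$, $1$, $-1$. The components of these degrees are $\bC[a]$, $\bC[a]b$ and $c\,\bC[a]$. Taking the part of degree zero and using \eqref{eq:gwa} gives $a\in a^2\bC[a]$. This is impossible, since the powers of $a$ are linearly independent.
\end{proof}

This answers Masuoka's question; to match the sides in his formulation, pass to $A^\op\subseteq H^\op$. It also shows that $C$ need not be cosemisimple in case (3) of Theorem \ref{th.auto}, although it is in the other two cases.

For the second example, let $F$ be the antidiagonal $3\times3$ matrix with entries $2,1,\frac12$. Let $H'=\cO(O_F^+)$ be the CQG algebra generated by the entries of a unitary matrix $u$ subject to $u=F\overline uF^{-1}$, and let $V'$ be its fundamental comodule. By \cite{Bic03,BDV} there is a monoidal equivalence $\cM^{\cO(SU_q(2))}\simeq\cM^{H'}$ taking $V$ to $V'$, where $-1<q<0$ and $q+q^{-1}=-\Tr(F^*F)$. The matrix $Q$ of $V'$ has eigenvalues proportional to $4,1,\frac14$, so \eqref{eq:emb} is defined.

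\begin{theorem}\label{th.three}
The image $A'$ of $B(V')$ in $H'$ is a non-degenerate right coideal subalgebra, and so is a direct summand of $H'$ both as a left and as a right $A'$-module. Nevertheless, $H'$ is neither left nor right flat over $A'$.
\end{theorem}
\begin{proof}
Transporting Theorem \ref{th.two} through the equivalence, we find that $B(V')$ has no costable right ideals other than $0$ and itself, and that $\ker f'=\im f'$. The first fact makes \eqref{eq:emb} injective and $A'$ non-degenerate.

If $H'$ were left flat over $A'$, then $\omega$ would be exact. The endomorphism $\omega(f')$ of the three-dimensional space $V'$ would then have its kernel equal to its image, which is impossible. If $H'$ were right flat, it would be right faithfully flat by Lemmas \ref{le.mw} and \ref{le.nd} for the opposite algebras, and hence left flat by Theorem \ref{th.four}.
\end{proof}

\end{document}
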